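\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ml}{\mathfrak{l}}

\title{Tri--hamiltonian structures, curvature and the existence of separation coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when three compatible Poisson brackets with a complete common Casimir polynomial, whose non-constant coefficients are independent, admit the separation coordinates of Degiovanni and Magnano. Their theorem assumes that suitable transversal vector fields are given. We prove that these fields exist locally if and only if an explicit curvature vanishes, and in that case we construct them. The curvature is a complete local invariant. With two or more degrees of freedom, it is nonzero on an infinite-dimensional family of structures. For the recursion scheme of $r\times r$ Lax matrices of degree $n$, the criterion involves at most two derivatives. For $n=1$ it is a condition of linear algebra at each point.
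\end{abstract}

\section{Introduction}

Since the work of Magri \cite{Mag}, compatible Poisson brackets have been used to produce commuting first integrals, and more recently to separate variables. In the bihamiltonian theory of separation \cite{FP}, a degenerate Poisson pencil is projected onto a symplectic leaf along transversal vector fields. The separation coordinates are then read from the resulting recursion operator. Finding the transversal fields is the difficult step, much as finding the normalization of the eigenvector is in Sklyanin's method \cite{Skl}.

Degiovanni and Magnano \cite{DM} connected the two methods by means of a third bracket. They considered compatible Poisson tensors $P_0,P_1,P_2$ and a polynomial $f(\lambda,\mu)$ which is a Casimir function of both $P_1-\lambda P_0$ and $P_2-\mu P_0$. Their main theorem states that, \emph{if} transversal fields $Z_\alpha$ satisfying a list of conditions are given, then the common roots of the polynomials $Z_\alpha(f)$ are separation coordinates. It does not say whether such fields exist, or how their existence could be tested on the brackets. The present article settles this question locally.

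\bigskip
The answer can already be seen on the generalized rigid body. Let $A\in\gl(3)$ have distinct eigenvalues, and consider on $\gl(3)$ the tensors
\[
P_0dg=[\nabla g,A],\qquad P_1dg=[M,\nabla g],\qquad P_2dg=M\,\nabla g\,A-A\,\nabla g\,M ,
\]
the last of which is due to Morosi and Pizzocchero \cite{MP}. The coefficients of $1,\lambda,\mu$ in $f=\det(\lambda A+M-\mu)$ generate, through $P_0$, the vector fields
\begin{gather*}
X_{00}=[M^2,A]-(\tr M)[M,A],\\
X_{10}=[M,A^2]-(\tr A)[M,A],\qquad X_{01}=[M,A].
\end{gather*}
At a generic point choose covectors $\eta_{00},\eta_{10},\eta_{01}$ dual to these three vectors, and form the number
\begin{equation}\label{C3}
C=P_0(\eta_{10},\eta_{01})+P_1(\eta_{01},\eta_{00})+P_2(\eta_{00},\eta_{10}).
\end{equation}
We shall see that $C$ does not depend on the choice of the covectors, and that the transversal fields exist exactly when $C$ vanishes identically. For the triple above $C=0$. Now replace $P_0$ by
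\begin{equation}\label{def3}
P_0+\varepsilon\,[M,A^2]\wedge[M,A].
\end{equation}
The three tensors are still compatible, with the same Casimir polynomial and the same flows. But now $C=\varepsilon$, so for $\varepsilon\neq0$ no transversal fields exist, even locally.

\bigskip
In general $C$ is replaced by finitely many functions, which we call the \emph{curvature} of the structure. They are computed from the brackets without integrating any flow. Our results are the following.
\begin{enumerate}
\item The hypotheses of \cite{DM} can be met near a point if and only if the curvature vanishes there (Proposition \ref{main}). The coordinates are then obtained by quadratures and inversion, and can be taken on a single spectral curve.
\item The curvature classifies the structures locally (Proposition \ref{class}). Every recursion scheme with at least two flows carries infinitely many non-separable structures (Proposition \ref{nonsep}).
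\item For the recursion scheme of $\gl(r)^n$, curvature components of order at most two suffice (Proposition \ref{order2}). For $\gl(r)$, those of order zero suffice (Proposition \ref{order0}). No bound on the order holds for all schemes (Proposition \ref{nobound}).
\end{enumerate}

Later work related to \cite{DM} has mostly gone in the opposite direction. Degiovanni \cite{Deg} builds trihamiltonian structures out of given separable systems in the plane. B\l aszak and Marciniak \cite{Bla,BM} build bi- and multihamiltonian structures out of separation relations. Harnad and Hurtubise \cite{HH} show that, for $r$-matrix systems, the spectral coordinates of \cite{AHH} are adapted to a whole family of brackets. To our knowledge, no necessary and sufficient condition for an abstract triple has been given.

The closest results on local invariants concern two brackets. By the work of Gelfand and Zakharevich \cite{GZ} and Turiel \cite{Tur}, an analytic Kronecker pencil is locally determined by its web; a curvature for pencils in dimension three is given in \cite{Izo}. All the pencils in this article have flat webs, so our obstruction is invisible to that theory. It also corrects a statement in \cite[\S2.2]{DM}, according to which any finite recursion diagram with independent hamiltonians admits ``multicanonical'' coordinates. The diagram does not fix the brackets between angle variables, and (\ref{def3}) is a counterexample.

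The article is organized as follows. Section 2 defines the curvature and proves the classification. Section 3 proves the separation theorem. Section 4 bounds the order of the criterion and applies it to Lax equations.

Three limitations should be kept in mind. The results are local. We assume that the non-constant coefficients of $f$ are independent, as they are in the separable examples of \cite{DM}. Finally, ``separable'' always refers to coordinates adapted to all three brackets, and a non-separable structure may well have hamiltonians which separate in some other sense.

\section{From the recursion relations to the curvature}

\subsection{Regular structures and angle variables}

All objects are either smooth over $\K=\mathbb R$ or holomorphic over $\K=\mathbb C$. We write $\{g,g'\}_s=P_s(dg,dg')=\langle dg',P_sdg\rangle$ for $s=0,1,2$. We put
\[
e_0=(0,0),\qquad e_1=(1,0),\qquad e_2=(0,1),
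\]
and $z=(\lambda,\mu)$, $z^v=\lambda^i\mu^j$ for $v=(i,j)$. Let $f(z)=\sum h_vz^v$ be a common Casimir polynomial of the two pencils, and let $X_a=P_0dh_a$. With $X_a=0$ for $a\notin\mathbb N^2$, the Casimir equations read
\begin{equation}\label{rec}
P_s\,dh_v=X_{v-e_s},\qquad s=0,1,2.
\end{equation}

\begin{Def}
Let $\Gamma\subset\Delta$ be finite subsets of $\mathbb N^2$, with $m=|\Gamma|\geq1$ and $m+k=|\Delta|$. A trihamiltonian structure $(P_0,P_1,P_2,f)$ on a manifold of dimension $2m+k$ is \emph{regular of type $(\Delta,\Gamma)$} if
\begin{itemize}
\item the $dh_v$, $v\in\Delta$, are independent at each point, and the other coefficients of $f$ are constant;
\item the $X_a$, $a\in\Gamma$, are independent at each point, and the other $X_a$ vanish.
\end{itemize}
\end{Def}

By (\ref{rec}), $\Gamma+e_s\subset\Delta$ for each $s$. The type is the ``fundamental molecule'' of \cite{DM}. The definition covers the setting of \cite[\S3.2]{DM} whenever the complete Casimir polynomial has exactly $m+k$ non-constant coefficients. Indeed, $k$ of them then span the kernel of $P_0$, so the other $m$ generate independent vector fields.

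From now on all structures are regular. We write $h=(h_v)_{v\in\Delta}$ and $\partial_v=\partial/\partial h_v$. The $k$ Casimir functions $h_v$, $v\in\Delta\setminus\Gamma$, of $P_0$ are denoted by $c^\alpha$.

\begin{Lemma}\label{angles}
Near each point there are coordinates $(h_v,\theta_a)$, $v\in\Delta$, $a\in\Gamma$, in which
\begin{equation}\label{nf}
\{h_v,h_{v'}\}_s=0,\qquad \{h_v,\theta_a\}_s=\delta_{v,a+e_s},\qquad \{\theta_a,\theta_b\}_s=B_s^{ab}(h).
\end{equation}
Conversely, for skew matrices $B_s(h)$, the brackets (\ref{nf}) define a regular structure if and only if
\begin{equation}\label{jac}
\sum_{s,s'}t_st_{s'}\left(\partial_{c+e_s}B_{s'}^{ab}+\partial_{a+e_s}B_{s'}^{bc}+\partial_{b+e_s}B_{s'}^{ca}\right)=0
\end{equation}
for all $t\in\K^3$ and $a,b,c\in\Gamma$. The angle variables are unique up to changes $\theta_a\mapsto\theta_a+g_a(h)$, under which
\begin{equation}\label{gauge}
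B_s^{ab}\mapsto B_s^{ab}+\partial_{b+e_s}g_a-\partial_{a+e_s}g_b .
\end{equation}
\end{Lemma}

\begin{proof}
The $h_v$ are in involution for the three brackets \cite[\S2.2]{DM}. Hence the $X_a$ commute and span the tangent spaces to the fibres of $h$. Let $\theta_a$ be the times along their flows, measured from a local section $\Sigma$ of $h$. Then $\{h_v,\theta_a\}_s=X_{v-e_s}(\theta_a)=\delta_{v,a+e_s}$. Each $X_c$ is hamiltonian for all three brackets, so it annihilates $\{\theta_a,\theta_b\}_s$. This gives (\ref{nf}).

The Jacobi identity for $\sum t_sP_s$ is automatic on triples of coordinates containing some $h_v$. On $(\theta_a,\theta_b,\theta_c)$ it is (\ref{jac}). Finally, the second relation in (\ref{nf}) says that $X_b(\theta_a)=\delta_{ab}$. This fixes $\theta_a$ up to a function of $h$, and (\ref{gauge}) follows by substitution.
\end{proof}

No integration is needed to find $B$. Let $\eta_a$ be the covectors along $\Sigma$ which annihilate $T\Sigma$ and satisfy $\langle\eta_a,X_b\rangle=\delta_{ab}$. They coincide with $d\theta_a$ along $\Sigma$. Using $h$ as coordinates on $\Sigma$, we therefore have
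\begin{equation}\label{Bsec}
B_s^{ab}=P_s(\eta_a,\eta_b)\big|_\Sigma .
\end{equation}
Following \cite{DM}, we call the coordinates \emph{multicanonical} if $B=0$.

\subsection{The curvature}

We now collect all constant-coefficient combinations of derivatives of $B$ which are unchanged by (\ref{gauge}). Let $R=\K[\xi_v:v\in\Delta]$ act on functions of $h$ by $\xi_v=\partial_v$. Let $F_0$ be the free $R$-module on symbols $\epsilon_a$, $a\in\Gamma$, and $F_1$ the free module on symbols $\epsilon_s^{ab}=-\epsilon_s^{ba}$. Define
\begin{equation}\label{dd}
\partial:F_1\to F_0,\qquad \partial\epsilon_s^{ab}=\xi_{b+e_s}\epsilon_a-\xi_{a+e_s}\epsilon_b,\qquad \cS=\ker\partial .
\end{equation}
We give $\xi_v$ and $\epsilon_a$ degree one, and $\epsilon_s^{ab}$ degree two. The \emph{order} of a homogeneous element of $F_1$ is its degree minus two.

We regard $B$ as the $R$-linear map $\epsilon_s^{ab}\mapsto B_s^{ab}$ on $F_1$, and $g$ as a map on $F_0$. Then (\ref{gauge}) reads $B\mapsto B+g\circ\partial$. Equations (\ref{jac}) say that $B$ vanishes on a submodule $\cJ\subset F_1$ generated in degree three. Applying $\partial$ to the generators shows that $\cJ\subset\cS$. We set $\cH=\cS/\cJ$.

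\begin{Def}
The \emph{curvature} is the homomorphism induced by $B$ on $\cH$. Its \emph{components} are the functions $B(\sigma)$, $\sigma\in\cS$.
\end{Def}

The components do not depend on the choice of angle variables, so they are functions on the whole manifold. By Hilbert's basis theorem, finitely many of them determine the others. Two families will be used below. With $\pi$ running over the permutations of $\{0,1,2\}$, they are
\begin{align}
C_{cc'}&=\sum_\pi\sgn(\pi)\,B_{\pi(0)}^{\,c+e_{\pi(1)},\;c'+e_{\pi(2)}},\label{Ccc}\\
\rho_{ab}&=\sum_\pi\sgn(\pi)\,\partial_{a+e_{\pi(1)}}\partial_{b+e_{\pi(2)}}B_{\pi(0)}^{ab}.\label{rho}
\end{align}
The first is defined when all the $c+e_s$ and $c'+e_s$ lie in $\Gamma$, and the second for all $a,b\in\Gamma$. In both cases each term contributed by (\ref{gauge}) is symmetric in two of the indices $\pi(0),\pi(1),\pi(2)$, so these terms cancel.

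We shall use the theorem of Ehrenpreis and Malgrange \cite{Ehr,Mal}, see also \cite[\S7.6]{Hor}, in the following form. \emph{If $\cE$ is the space of smooth, respectively holomorphic, functions on a convex open set $\Omega\subset\K^\Delta$, then every homomorphism into $\cE$ from a submodule of a finitely generated $R$-module extends to the whole module.}

\begin{Prop}\label{class}
Let $\Omega\subset\K^\Delta$ be convex and open. Two solutions of (\ref{jac}) on $\Omega$ are related by (\ref{gauge}) if and only if they have the same curvature. Every homomorphism $\cH\to\cE$ is the curvature of a solution. Thus the curvature classifies the structures of a given type, up to local isomorphisms preserving $h$.
\end{Prop}

\begin{proof}
We have seen that (\ref{gauge}) preserves the curvature. Conversely, if $B'-B$ vanishes on $\cS$, it factors through the submodule $\partial F_1\subset F_0$. An extension $g$ to $F_0$ gives $B'=B+g\circ\partial$.

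A homomorphism on $\cH\subset F_1/\cJ$ extends to $F_1/\cJ$, and the extension is a solution of (\ref{jac}). Finally, an isomorphism preserving $h$ and the brackets preserves the $X_a$, so it has the form $\theta_a\mapsto\theta_a+g_a(h)$.
\end{proof}

\section{Separation of variables}

\subsection{Necessary and sufficient conditions}

We first recall the theorem of \cite[\S3]{DM}. Given commuting vector fields $Z_1,\dots,Z_k$ with $Z_\alpha(c^\beta)=\delta_\alpha^\beta$, set
\[
\eta_\parallel=\eta-\sum_\alpha\langle\eta,Z_\alpha\rangle\,dc^\alpha,\qquad \tilde P_s(\eta,\eta')=P_s(\eta_\parallel,\eta'_\parallel).
\]
The $Z_\alpha$ are a \emph{good set of transversal symmetries} if they preserve $P_0$, $\tilde P_1$ and $\tilde P_2$. With $S_\alpha(z)=Z_\alpha(f(z))$, the further hypotheses are:
\begin{itemize}
\item[(H1)] $Z_\alpha(Z_\beta(f))=0$ for all $\alpha,\beta$;
\item[(H2)] the $S_\alpha$ have $m$ common roots $z_i=(\lambda_i,\mu_i)$, whose $2m$ components are independent functions;
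\item[(H3)] at each root $z=z_i$ one has
\[
\{S_\alpha(z),S_\beta(z)\}_0=\partial_\lambda S_\alpha\,\partial_\mu S_\beta-\partial_\mu S_\alpha\,\partial_\lambda S_\beta ,
\]
and this quantity is nonzero for some pair $\alpha,\beta$.
\end{itemize}
It is understood that the $\lambda_i$ are distinct, and likewise the $\mu_i$. The theorem states that $(\lambda_i,\mu_i,c^\alpha)$ are then coordinates satisfying
\begin{equation}\label{DN}
\{\lambda_i,\lambda_j\}_s=\{\mu_i,\mu_j\}_s=0,\qquad \{\lambda_i,\mu_j\}_s=\delta_{ij}\,z_i^{e_s},
\end{equation}
and that separation relations $f(z_i)=p_i(z_i)$ hold, with functions $p_i$ of two variables. Here we have used that $P_s$ and $\tilde P_s$ agree on $Z_\alpha$-invariant functions.

\begin{Prop}\label{main}
For a regular structure and a point $x$, the following conditions are equivalent, each being required on some neighbourhood of $x$:
\begin{itemize}
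\item[(a)] there is a good set of transversal symmetries satisfying {\rm(H1)--(H3)};
\item[(b)] there are coordinates $(\lambda_i,\mu_i,c^\alpha)$ such that functions from different pairs $(\lambda_i,\mu_i)$ commute for the three brackets;
\item[(c)] there are coordinates $(h,y_1,\dots,y_m)$ such that the $y_i$ commute for the three brackets;
\item[(d)] there are multicanonical coordinates;
\item[(e)] the curvature vanishes.
\end{itemize}
When they hold, one can choose the symmetries in (a) so that all the $p_i$ equal a single polynomial.
\end{Prop}

We call the structure \emph{separable near $x$} if these conditions hold. Condition (b) mentions neither transversal fields nor separation relations. A nonzero curvature therefore also excludes any variant of the construction which ends with coordinates of that kind.

\subsection{Construction of the transversal symmetries}

The main step is the passage from (d) to (a). We obtain it by inverting an Abel map, as in the classical Liouville integration (compare \cite{AHH}). The point is that one Abel map serves for all three brackets.

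Choose points $z_1^0,\dots,z_m^0\in\K^2$, with distinct first coordinates and distinct second coordinates, such that the matrix $\big((z_i^0)^a\big)_{a\in\Gamma}$ is invertible. A generic choice will do, because distinct monomials are linearly independent. Near $z_i^0$ choose functions $p_i(z)$ and $\varphi_i(z)\neq0$ such that $\Phi_i=f-p_i$, regarded as a function of $(z,h)$, satisfies
\begin{equation}\label{base}
\Phi_i=0,\qquad \partial_\mu\Phi_i\neq0\qquad\text{at }(z_i^0,h(x)).
\end{equation}

\begin{Lemma}\label{abel}
If multicanonical coordinates exist near $x$, there is a good set of transversal symmetries satisfying {\rm(H1)} and {\rm(H2)}, with $z_i(x)=z_i^0$ and $f(z_i)=p_i(z_i)$. It satisfies {\rm(H3)} if and only if all the $\varphi_i$ equal $1$ near the chosen points.
\end{Lemma}

\begin{proof}
We may assume $\theta(x)=0$. Solve $\Phi_i=0$ for $\mu=\mu_i(\lambda,h)$, and set
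\begin{equation}\label{Theta}
\Theta_a(\lambda_1,\dots,\lambda_m,h)=\sum_{i=1}^m\int_{\lambda_i^0}^{\lambda_i}\frac{z^a}{\varphi_i\,\partial_\mu\Phi_i}\bigg|_{\mu=\mu_i(\lambda,h)}d\lambda .
\end{equation}
The matrix $J_{ai}=\partial\Theta_a/\partial\lambda_i=z_i^a/(\varphi_i\,\partial_\mu\Phi_i)$ is invertible. So the equations $\theta_a=\Theta_a$ define functions $\lambda_i$ near $x$, and hence functions $\mu_i=\mu_i(\lambda_i,h)$ with $f(z_i)=p_i(z_i)$.

We first compute their brackets. Since $\partial_v\mu_i(\lambda,h)=-z^v/\partial_\mu\Phi_i$, the derivative of the $i$-th integrand with respect to $h_v$ is
\[
-\frac1{\partial_\mu\Phi_i}\;\partial_\mu\!\left(\frac{z^{a+v}}{\varphi_i\,\partial_\mu\Phi_i}\right).
\]
Therefore $\partial_v\Theta_a$ depends on $a$ and $v$ only through $a+v$. From $\sum_iJ_{ai}\,d\lambda_i=d\theta_a-\sum_v\partial_v\Theta_a\,dh_v$ and $B=0$ we obtain
\[
\sum_{i,j}J_{ai}J_{bj}\{\lambda_i,\lambda_j\}_s=\partial_{a+e_s}\Theta_b-\partial_{b+e_s}\Theta_a=0 .
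\]
Hence $\{\lambda_i,\lambda_j\}_s=0$. Next, let $\omega_i=\sum_vz_i^v\,dh_v$. By (\ref{rec}) and $X_a(\lambda_j)=(J^{-1})_{ja}$,
\[
P_s(\omega_i,d\lambda_j)=z_i^{e_s}\sum_az_i^a\,(J^{-1})_{ja}=\delta_{ij}\,z_i^{e_s}\varphi_i\,\partial_\mu\Phi_i ,
\]
while $P_s(\omega_i,\omega_j)=0$. Differentiating $\Phi_i(z_i,h)=0$ gives $\partial_\mu\Phi_i\,d\mu_i=-\partial_\lambda\Phi_i\,d\lambda_i-\omega_i$. It follows that
\begin{equation}\label{DNphi}
\{\mu_i,\mu_j\}_s=0,\qquad \{\lambda_i,\mu_j\}_s=\delta_{ij}\,z_i^{e_s}\varphi_i(z_i).
\end{equation}

For $s=0$ this shows that $(\lambda_i,\mu_i,c^\alpha)$ are coordinates. In these coordinates put $Z_\alpha=\partial/\partial c^\alpha$. Then
\[
\tilde P_s=\sum_iz_i^{e_s}\varphi_i(z_i)\,\frac{\partial}{\partial\lambda_i}\wedge\frac{\partial}{\partial\mu_i},\qquad \tilde P_0=P_0,
\]
so the $Z_\alpha$ form a good set. The relations $f(z_i)=p_i(z_i)$ are an invertible linear system for the $h_a$, $a\in\Gamma$. Its solution is affine in the $c^\alpha$, which is (H1). Applying $Z_\alpha$ to the same relations gives $S_\alpha(z_i)=0$, which is (H2).

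Differentiating $S_\alpha(z_i)=0$ and using (\ref{DNphi}), we find that the left side in (H3) equals $\varphi_i(z_i)$ times the right side. It remains to see that the right side is nonzero for some $\alpha,\beta$. Let $V$ be the span of the monomials $z^v$, $v\in\Delta$. The $S_\alpha$ are linearly independent elements of $V$, because $Z_\alpha(c^\beta)=\delta_\alpha^\beta$. So they are a basis of the $k$-dimensional space of elements of $V$ vanishing at all the $z_j$.

Let $\ell_i$ be the combination of the $z^a$, $a\in\Gamma$, with $\ell_i(z_j)=\delta_{ij}$. Then $(\lambda-\lambda_i)\ell_i$ and $(\mu-\mu_i)\ell_i$ belong to that space, and their Jacobian at $z_i$ equals one. This proves the claim.
\end{proof}

In particular, (H3) does not follow from the other hypotheses, which answers the second question at the end of \cite[\S3.2]{DM}. We can now prove the main statement.

\begin{proof}[Proof of Proposition \ref{main}]
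The implication (a)$\Rightarrow$(b) is the theorem of \cite{DM} recalled above.

Assume (b). The tensor $P_0$ is nondegenerate on its leaf and block diagonal, so $\{\lambda_i,\mu_i\}_0\neq0$. The $X_a$ span a Lagrangian subspace of the tangent space to the leaf at $x$. Any Lagrangian subspace is transversal to one of the $2^m$ coordinate Lagrangian planes \cite[\S41]{Arn}. So we can choose $y_i\in\{\lambda_i,\mu_i\}$ with $\det\big(X_a(y_i)\big)\neq0$, and this gives (c).

Assume (c), and take $\Sigma=\{y=y(x)\}$. The $\eta_a$ in (\ref{Bsec}) are combinations of the $dy_i$, so $B=0$ and (d) holds. Conditions (d) and (e) are equivalent by Proposition \ref{class}.

Finally, (d) implies (a) by Lemma \ref{abel} with $\varphi_i=1$. By interpolation, one polynomial $p$ can be made to satisfy (\ref{base}) at all the points $z_i^0$, and we take $p_i=p$.
\end{proof}

\subsection{Non-separable structures}

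If $m=1$, the skew matrices $B_s$ vanish and every structure is separable. In all other cases separability is exceptional. For a fixed $z\in\K^2$, write $X(z)=P_0df(z)=\sum_az^aX_a$.

\begin{Prop}\label{nonsep}
Let $m\ge2$, and fix generic points $z=(\lambda,\mu)$ and $z'=(\lambda',\mu')$. For any function $g$ of two variables, replacing $P_2$ by
\begin{equation}\label{defo}
P_2+g\big(f(z),f(z')\big)\,X(z)\wedge X(z')
\end{equation}
gives a regular structure with the same Casimir polynomial and the same flows. Two functions $g$ with different mixed derivatives $\partial_1\partial_2g$ give different curvatures. In particular, if the original structure is separable, the new one is not separable near any point where $\partial_1\partial_2g\neq0$.
\end{Prop}

\begin{proof}
The replacement adds $g\,\omega^{ab}$ to $B_2^{ab}$, where $\omega^{ab}=z^az'^b-z^bz'^a$. On functions of $f(z)$ and $f(z')$, the operator $\partial_v$ acts as $z^v\partial_1+z'^v\partial_2$. The cyclic sums of $z^c\omega^{ab}$ and of $z'^c\omega^{ab}$ vanish, so the linear equations (\ref{jac}) remain satisfied. The component (\ref{rho}) changes by
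\[
\omega^{ab}\,(\partial_a\partial_{b+e_1}-\partial_{a+e_1}\partial_b)\,g=(\lambda'-\lambda)(\omega^{ab})^2\,\partial_1\partial_2g .
\]
For $a\neq b$ and generic $z,z'$, the constant factor is nonzero.
\end{proof}

Every type carries the separable structure $B=0$. So for $m\geq2$ every type carries a family of non-separable structures depending on a function of two variables.

\section{Separability for Lax equations with spectral parameter}

Let $L(\lambda)=A\lambda^n+M_1\lambda^{n-1}+\dots+M_n$, with $M_l\in\gl(r)$ and $A$ constant. The characteristic determinant $f=\det(L(\lambda)-\mu)$ leads to the type
\begin{equation}\label{laxtype}
\Delta=\{(i,j)\in\mathbb N^2: i<n(r-j)\},\qquad \Gamma=\{(i,j)\in\mathbb N^2:i<n(r-1-j)\}.
\end{equation}
We first study all structures of this type, and then return to the brackets on $\gl(r)^n$.

\subsection{A criterion of second order}

\begin{Prop}\label{order2}
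Suppose that $\Gamma$ is a trapezoid,
\[
\Gamma=\{(i,j)\in\mathbb N^2:\ j\le H,\ i+nj\le N\},\qquad n\ge1,\quad N\ge nH .
\]
Then $\cS$ is generated by elements of order at most two. Hence a structure is separable if and only if its curvature components of order $0$, $1$ and $2$ vanish.
\end{Prop}

This covers (\ref{laxtype}), where $H=r-2$ and $N=n(r-1)-1$. The components in question are found by solving the linear equations $\partial\sigma=0$ in degrees at most four.

The proof needs two lemmas. Variables $\xi_v$ which do not occur in (\ref{dd}) have no effect on the generators of $\cS$, so in this subsection we assume $\Delta=\bigcup_s(\Gamma+e_s)$.

Let $U$ and $W$ be vector spaces with bases $u_a$, $a\in\Gamma$, and $w_0,w_1,w_2$. Put $T_{p,q}=S^pU\otimes S^qW$. Then $\mathcal N=\bigoplus_{d\ge1}T_{d,d-1}$ is a module over $\hat R=S(U\otimes W)$. Let $K\subset U\otimes W$ be the span of the binomials
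\[
u_aw_s-u_{a'}w_{s'},\qquad a+e_s=a'+e_{s'},\quad a\neq a',
\]
so that $R=\hat R/(K)$. Let $G_{p,q}$ be the graph whose vertices are the monomials of $T_{p,q}$. Its edges replace a factor $u_aw_s$ by $u_{a'}w_{s'}$, for one of these binomials.

\begin{Lemma}\label{tor}
For any $\Gamma$ there is a submodule $\cS_0$, generated in degrees at most four, such that $\cJ\subset\cS_0\subset\cS$ and $\cS/\cS_0$ is the Koszul homology $H_1(K;\mathcal N)$. The part of degree $d$ of this homology is a quotient of the cycle space of $G_{d,d-1}$.
\end{Lemma}

\begin{proof}
Define $\hat\partial$ over $\hat R$ by (\ref{dd}), with $\xi_{a+e_s}$ replaced by the variable $u_a\otimes w_s$. Its cokernel is $\mathcal N$, through $\epsilon_a\mapsto u_a$. Indeed, in a monomial $\epsilon_a\prod_l(u_{b_l}\otimes w_{s_l})$ the relations exchange $a$ with any $b_l$, and these exchanges generate all permutations.

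On the projective plane with $H^0(\cO(1))=W$ we have the exact sequence
\[
0\to U\otimes\Omega^1(1)\to U\otimes W\otimes\cO\to U\otimes\cO(1)\to0 .
\]
The sheaves $S^d(U\otimes\cO(1))\otimes\cO(-1)$, $d\geq0$, have no higher cohomology, and their sections form $\mathcal N$. By the Kempf--Lascoux--Weyman theorem \cite[Theorem 5.1.2]{Wey}, the $i$-th term of the minimal free resolution of $\mathcal N$ is then
\[
\bigoplus_jH^j\Big(\mathbb P^2,\ \Lambda^{i+j}\big(U\otimes\Omega^1(1)\big)\otimes\cO(-1)\Big)\otimes\hat R(-i-j).
\]
Since $j\le2$, the module $\ker\hat\partial$ is generated in degrees at most four. Let $\cS_0$ be its image in $F_1$. It contains $\cJ$, because the generators of $\cJ$ lift to $\ker\hat\partial$ by the same formula.

Reducing a free resolution which begins with $\hat\partial$ modulo $K$, we get $\cS/\cS_0=\operatorname{Tor}_1^{\hat R}(\mathcal N,R)$. This equals $H_1(K;\mathcal N)$, as $K$ consists of linear forms. It is a quotient of the kernel of $K\otimes\mathcal N\to\mathcal N$. An element of degree $d$ of that kernel is a combination of edges of $G_{d,d-1}$ with zero boundary.
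\end{proof}

Now let $\Gamma$ be a trapezoid. For $a=(i,j)\in\Gamma$, we call $j$ the \emph{row} and $\delta=N-i-nj\ge0$ the \emph{depth} of the factor $u_a$. The edges are of three kinds:
\[
w_0u_{(i,j)}\leftrightarrow w_1u_{(i-1,j)},\qquad w_2u_{(i,j)}\leftrightarrow w_0u_{(i,j+1)},\qquad w_2u_{(i,j)}\leftrightarrow w_1u_{(i-1,j+1)} .
\]
We call $u_a$ \emph{movable} if $j<H$ and $\delta\ge n-1$. Since $i+\delta\ge n$ whenever $j<H$, this is exactly the condition for an edge to start at $w_2u_a$.

For a monomial $w_0^\alpha w_1^\beta w_2^\gamma\prod u_a$, set $D=\alpha+\sum\delta$. The following quantities are constant on each component of $G_{p,q}$:
\begin{equation}\label{inv}
I=\beta+\sum i,\qquad \gamma+\sum j,\qquad D-(n-1)\gamma .
\end{equation}

Order $\Gamma$ by row first and then by $i$, writing $a\preceq b$. We introduce five rules, which may be applied to any divisor of a monomial.
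\begin{itemize}
\item[(R1)] If $u_a$ is movable, replace $w_2u_a$ along an edge.
\item[(R2)] If $i\ge1$, replace $w_0u_{(i,j)}$ by $w_1u_{(i-1,j)}$.
\item[(R3)] If $a\preceq b$, $i_a\ge1$ and $\delta_b\ge1$, replace $w_1u_au_b$ by $w_1u_{a-e_1}u_{b+e_1}$.
\item[(R4)] If $0<j\le j'<H$, replace $w_0u_{(0,j)}u_{(0,j')}$ by $w_0u_{(0,j-1)}u_{(0,j'+1)}$.
\item[(R5)] If $0<j_a\le j_b<H$, replace $w_1^2u_au_b$ by a monomial free of $w_2$, with rows $j_a-1$ and $j_b+1$, obtained as described next.
\end{itemize}
Each rule is realized by a path, which we fix. For (R3) and (R4) the path has two edges.

For (R5), first change $w_1u_a$ into $w_2u_{a+e_1-e_2}$. The new factor has depth at least $n-1$. Using the remaining $w_1$, as in (R3), transfer depth from this factor to $u_b$ one unit at a time, until $u_b$ is movable. At most $n-1$ transfers are needed. They are possible because $i_b\geq1$ as long as $\delta_b<n-1$. Then apply (R1) to $u_b$.

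Every rule strictly lowers the additive weight
\[
\Big(\gamma,\ -\sum j^2,\ \alpha,\ -\sum(i^2+2Nij)\Big)
\]
in the lexicographic order. So any sequence of rules stops at an \emph{irreducible} monomial, to which no rule applies.

\begin{Lemma}\label{unique}
For $q\ge2$, each component of $G_{p,q}$ contains exactly one irreducible monomial.
\end{Lemma}

\begin{proof}
Let $\mm$ be irreducible. If $\gamma=q$, then no factor is movable and $\mm$ is an isolated vertex. So assume $\gamma<q$. By (R2) and (R3), one of the following holds.
\begin{itemize}
\item[(i)] $\alpha\ge1$, and all factors have $i=0$.
\item[(ii)] $\alpha=0$, and in the order $\preceq$ all factors after the first one with $i\ge1$ have depth zero.
\end{itemize}
Case (i) occurs when $I<q-\gamma$. Case (ii) occurs when $I\ge q-\gamma$, and then the total $\sum i=I-q+\gamma$ is distributed by filling the factors from the last one backwards. Thus $\mm$ is determined by $I$, by $\gamma$ and by the multiset of its rows. We show that the component determines the last two.

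Suppose that $\gamma\ge1$ and that some row is less than $H$. By (R1) the first factor is not movable, so it has $\delta\le n-2$ and $i\ge1$. We are then in case (ii), and $D\le n-2$. So in all cases
\[
\gamma=0,\qquad\text{or all rows equal }H,\qquad\text{or }D\le n-2 .
\]
By (\ref{inv}) and $D\geq0$, each alternative implies that $\gamma$ has the least value attained on the component. This determines $\gamma$, and hence $\sum j$ and $D$.

If $\gamma\le q-2$, then (R4) in case (i), or (R5) in case (ii), shows that at most one row lies strictly between $0$ and $H$. The rows are then determined by their number and their sum.

If $\gamma=q-1$, then $\gamma\ge1$. Either all rows equal $H$, which is detected by $\sum j$, or $D\le n-2$. In the latter case, every vertex of the component has $w_2$-degree $q-1$ or $q$. A vertex of $w_2$-degree $q$ has $\sum\delta\le2n-3$, hence at most one movable factor, so all its neighbours have the same rows. Edges between vertices of $w_2$-degree $q-1$ do not change the rows. So all vertices of $w_2$-degree $q-1$ in the component have the same rows.
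\end{proof}

\begin{proof}[Proof of Proposition \ref{order2}]
We use the confluence argument of Newman \cite{New}. Fix $d\ge5$. Let $\mathcal Z$ be the span of the cycles of $G_{4,3}$ multiplied by monomials of $T_{d-4,d-4}$. By Lemma \ref{tor}, it suffices to show that every cycle of $G_{d,d-1}$ lies in $\mathcal Z$.

A \emph{reduction} of a vertex $\mm$ is the path given by a sequence of rules ending at an irreducible monomial. We claim that its class $r(\mm)$ modulo $\mathcal Z$ depends only on $\mm$, and argue by induction on the weight.

Take two reductions of $\mm$. The least common multiple of the left sides of any two rules has at most four factors $u$ and three factors $w$. So both first steps take place inside a divisor $\ml\in T_{4,3}$ of $\mm$. Apply them to $\ml$, and complete both to reductions of $\ml$. By Lemma \ref{unique} these have the same endpoint, so their difference is a cycle of $G_{4,3}$.

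Multiply both paths by $\mm/\ml$, and continue with a common reduction. We obtain two reductions of $\mm$ which are congruent modulo $\mathcal Z$ and have the given first steps. By induction, each is congruent to the original reduction with the same first step. This proves the claim.

An edge from $\mm$ to $\mm'$ is a multiple of an edge of $G_{4,3}$. Reducing the two ends of the latter shows in the same way that the edge is congruent to $r(\mm)-r(\mm')$. The sum of these differences over a cycle is zero.
\end{proof}

The bound two is attained. For the type of $\gl(2)^2$ one has $\Gamma=\{(0,0),(1,0)\}$ and $\cJ=0$. Up to signs and the order of the rows, $\partial$ is the matrix
\[
\begin{pmatrix}\xi_{00}&\xi_{10}&\xi_{01}\\ \xi_{10}&\xi_{20}&\xi_{11}\end{pmatrix}.
\]
Its three minors have no common factor, so $\cS$ is free on the vector of signed minors. The curvature thus reduces to the single second-order component (\ref{rho}). By Proposition \ref{class}, this component can be any function of $h$.

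Some hypothesis on the shape of $\Gamma$ is also necessary.

\begin{Prop}\label{nobound}
For each $q\ge3$ there is a non-separable regular structure whose curvature components of order less than $q-1$ all vanish.
\end{Prop}

\begin{proof}
Let $\Gamma$ consist of $(0,0)$ and the lattice points on the boundary of the triangle with vertices $(q,0)$, $(0,q)$, $(q,q)$. The factor $u_{(0,0)}$ is changed by no edge. The monomials
\[
u_{(0,0)}^q\,u_{(i,j)}\,w_0^{i+j-q}\,w_1^{q-i}\,w_2^{q-j},
\]
with $(i,j)$ on that boundary, form a component of $G_{q+1,q}$. The winding number of $(i,j)$ around $(q-1,q-1)$ is a nonzero linear form on its cycles. We extend it by zero to the other components.

This form vanishes on the unit triangles, which give the linear relations among the binomials. It vanishes on Koszul boundaries, since these involve two factors other than $u_{(0,0)}$. It also vanishes on multiples of cycles of lower degree. Indeed, along such a multiple some $w_s$ is always present, so $(i,j)$ avoids one side of the triangle.

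By Lemma \ref{tor}, the form defines a homomorphism from $\cH$ onto the constant functions which is nonzero only in degree $q+1$. By Proposition \ref{class}, it is the curvature of some structure.
\end{proof}

\subsection{Lax matrices of degree one}

For $n=1$, the sets (\ref{laxtype}) consist of the exponents of total degree at most $r-1$ and $r-2$. Here no derivatives are needed. The case $r=2$ has $m=1$, so we assume $r\ge3$.

\begin{Prop}\label{order0}
For the type of $\gl(r)$, the module $\cH$ is generated in order zero. A structure is separable if and only if the functions
\begin{equation}\label{Cpoint}
C_{cc'}=\sum_\pi\sgn(\pi)\,P_{\pi(0)}\big(\eta_{c+e_{\pi(1)}},\,\eta_{c'+e_{\pi(2)}}\big)
\end{equation}
vanish for all $c,c'$ of total degree at most $r-3$. Here the $\eta_a$ are any covectors with $\langle\eta_a,X_b\rangle=\delta_{ab}$.

For $r=3$, the structures are locally classified by the single function $C(h)$ of (\ref{C3}), which can be any solution of
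\begin{equation}\label{cayley}
\det\begin{pmatrix}\partial_{00}&\partial_{10}&\partial_{01}\\ \partial_{10}&\partial_{20}&\partial_{11}\\ \partial_{01}&\partial_{11}&\partial_{02}\end{pmatrix}C=0 .
\end{equation}
\end{Prop}

\begin{proof}
The modules involved are defined over $\mathbb Q$, so we may compute over $\mathbb C$. Put $\nu=r-1$. Homogenizing monomials, identify $U=S^{\nu-1}W$ and $R=S(V)$, with $V=S^\nu W$. We express $\cH$ through cohomology on the plane of lines $t\subset W$, by a Penrose-type computation (compare \cite{Bas}).

Let $Q=W/\cO(-1)$, so that $\det Q=\cO(1)$. Multiplication by $t$ gives an exact sequence of vector bundles
\[
0\to U\otimes\cO(-1)\to V\otimes\cO\to\cF\to0,\qquad \cF=S^\nu Q .
\]
Hence $S^d\cF(-2)$ has a Koszul resolution with terms $\Lambda^pU\otimes S^{d-p}V\otimes\cO(-p-2)$, $p\geq0$. These terms have only second cohomology. The space $H^2(\cO(-p-2))$ is dual to the forms of degree $p-1$ in $t$, and is zero for $p=0$.

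The resulting complex has $(F_0)_d$ at $p=1$ and $(F_1)_d$ at $p=2$. The map between them is $\pm\partial$. The image of the term $p=3$ is $\cJ_d$, by (\ref{jac}). Therefore
\begin{equation}\label{penrose}
\cH_d\cong H^0\big(S^d\cF(-2)\big),
\end{equation}
compatibly with multiplication by $V$.

Let $\mathcal I_d$ be the kernel of the multiplication map $S^d\cF\to S^{d\nu}Q$. The sequence
\[
0\to S^{d\nu-1}W\otimes\cO(-3)\to S^{d\nu}W\otimes\cO(-2)\to S^{d\nu}Q(-2)\to0
\]
shows that $S^{d\nu}Q(-2)$ has no sections. So $\cH_d=H^0(\mathcal I_d(-2))$.

On each fibre, $\bigoplus_d\mathcal I_d$ is the ideal of a rational normal curve, which is generated by quadrics. Thus $\mathcal I_2\otimes S^{d-2}\cF\to\mathcal I_d$ is onto. It splits, because it is induced by a map of representations of $GL_2$.

By the Clebsch--Gordan formula, $\mathcal I_2=S^2(S^{\nu-2}Q)\otimes(\det Q)^2$. Consequently $\mathcal I_2(-2)\otimes S^{d-2}\cF=\Psi(Q)$, for the polynomial functor
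\[
\Psi(E)=S^2(S^{\nu-2}E)\otimes S^{d-2}(S^\nu E).
\]
By the Borel--Weil theorem, the natural map $\Psi(W)\to H^0(\Psi(Q))$ is onto for every polynomial functor $\Psi$. In our case it factors through $\cH_2\otimes S^{d-2}V$. Together with the splitting, this shows that $\cH_2\otimes S^{d-2}V\to\cH_d$ is onto.

We next identify $\cH_2=\cS_2$. An element of $(F_1)_2$ is a triple $\beta=(\beta_0,\beta_1,\beta_2)$ of skew forms of bidegree $(\nu-1,\nu-1)$ in two vectors $x,y\in\mathbb C^3$. It belongs to $\cS$ when $\beta\cdot y=0$. Skew symmetry then gives $\beta\cdot x=0$ as well.

The components of $x\times y$ have no common factor, so $\beta=g(x,y)\,x\times y$, with $g$ a symmetric form of bidegree $(\nu-2,\nu-2)$. The forms $g=x^cy^{c'}+x^{c'}y^c$, with homogenized exponents, span these and give the components (\ref{Ccc}). At a given point, any covectors dual to the $X_a$ are the differentials of some angle variables. So (\ref{Ccc}) equals (\ref{Cpoint}), and the criterion follows from Proposition \ref{main}.

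For $r=3$ the module $\cH$ has one generator, whose component is $2C$. The symmetric algebra of $\cF$ has no zero divisors. So by (\ref{penrose}), a polynomial annihilates the generator exactly when it vanishes on all $\xi\in V^*$ which annihilate $tU$ for some $t\neq0$. These are the points where the symmetric matrix $(\xi_{a+e_s})$ is singular. Its determinant is irreducible, so $\cH\cong R/(\det)$. Proposition \ref{class} now gives (\ref{cayley}).
\end{proof}

\subsection{The brackets on $\gl(r)^n$ and their deformations}

Assume that $A$ is conjugate to a companion matrix. Let $P_0,P_1,P_2$ be the compatible brackets on $\gl(r)^n$ of \cite[\S\S4.1--4.2]{DM} (see also \cite{HH}), with Casimir polynomial $f=\det(L(\lambda)-\mu)$. We use two features of their explicit form.
\begin{itemize}
\item Each bracket $\{g,g'\}_s$ is a sum of terms $\pm\tr(\nabla_ig'\,Y\,\nabla_jg\,Y')$. Here $Y,Y'\in\{1,A,M_1,\dots,M_n\}$ are not both equal to $A$.
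\item The matrix of $P_0$ is block triangular with respect to the antidiagonal, and its antidiagonal blocks are $\pm\operatorname{ad}_A$.
\end{itemize}
The second feature gives $\operatorname{rank}P_0\ge nr(r-1)=2m$. So the structure is regular, of type (\ref{laxtype}), at every point where the $dh_v$ are independent.

Spectral coordinates for such systems are known at generic points \cite{AHH,Skl,HH}. Our criterion gives the transversal symmetries near every regular point, without using eigenvectors. The slice in the proof is similar to Kostant's Hessenberg slice \cite{Kos}.

\begin{Prop}\label{lax}
The structure on $\gl(r)^n$ is separable near every regular point. If $m\geq2$, the polynomial deformation (\ref{defo}) with $g=\varepsilon f(z)f(z')$, $\varepsilon\neq0$, is separable near no regular point. The same holds for the deformation (\ref{def3}) on $\gl(3)$.
\end{Prop}

\begin{proof}
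We may work over $\mathbb C$. After a conjugation, $A=E+A_-$, where $E$ has ones on the superdiagonal and zeros elsewhere, and $A_-$ is lower triangular. Let $\Sigma$ be the space where all the $M_l$ are lower triangular. It has dimension $|\Delta|$.

Its conormal covectors are represented by strictly lower triangular gradients. For two such gradients, every product $\nabla_ig'\,Y\,\nabla_jg\,Y'$ is strictly lower triangular on $\Sigma$, hence traceless. By (\ref{Bsec}), we get $B=0$ near any point where $h|_\Sigma$ is a local isomorphism.

To find such a point, suppose first that $A=E$. Take $M_n=\operatorname{diag}(b_1,\dots,b_r)$ with distinct $b_l$, and the other $M_l$ zero. Vary the entry $(q+d,q)$ of $L$ by $\lambda^i$, with $0\le i<n$ and $d\ge0$. The corresponding variation of $f$ is
\[
(-1)^d\,\lambda^{nd+i}\prod_{l\notin[q,\,q+d]}(b_l-\mu).
\]
For fixed $d$ and $q=1,\dots,r-d$, the values of the products at $\mu=b_1,\dots,b_{r-d}$ form a triangular matrix with nonzero diagonal. The products are therefore a basis of the polynomials in $\mu$ of degree less than $r-d$. So the variations span all $z^v$, $v\in\Delta$, as required.

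For general $A$, let $\Lambda=\operatorname{diag}(1,\tau,\dots,\tau^{r-1})$ with $\tau\neq0$. The map $L\mapsto\tau\Lambda L\Lambda^{-1}$ preserves triangularity and rescales the $h_v$. It replaces $A$ by a matrix which tends to $E$ as $\tau\to0$. The conclusion holds for that matrix when $\tau$ is small, hence also for $A$.

The curvature components therefore vanish on a nonempty open set. They are holomorphic on the regular set, which is the complement of a proper algebraic subset and so is connected. Hence they vanish on the whole regular set, and Proposition \ref{main} gives the first statement.

The second statement follows from Proposition \ref{nonsep}. For the third, note that $[M,A^2]\wedge[M,A]=X_{10}\wedge X_{01}$. So (\ref{def3}) adds the constant $\varepsilon$ to $B_0^{e_1e_2}$. This preserves (\ref{jac}) and changes $C$ from $0$ to $\varepsilon$. Both deformations are polynomial, so their Jacobi identities extend from the regular set to the whole space.
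\end{proof}

The symmetries obtained in this way are local, and in general transcendental. We do not claim that they coincide with the explicit fields proposed in \cite[\S4.3]{DM}.

\end{document}
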